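\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\tK}{\tilde{\mathcal K}}
\newcommand{\Hd}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\intd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\\}

\title{A short proof of the rigidity of branching microstructures in shape memory alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the geometrically linear model of a cubic-to-tetragonal transformation with martensite strains $e_1,e_2,e_3$, in the energy regime of branched twins. A theorem of T.\,M.~Simon states that weak limits of bounded energy sequences solve
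\[ e(u)\in\bigcup_{i\ne j}\operatorname{conv}\{e_i,e_j\}, \]
and that every solution of this inclusion locally has one of four explicit forms. We give a short, self-contained proof of both statements. The inclusion follows from a cubic matrix identity and an integration by parts, without the rigidity theorem of Capella and Otto. The classification follows from one observation about the planes across which the strain fails to be affine. It needs neither blow-ups nor functions of vanishing mean oscillation.
\end{abstract}

\section{Introduction}

When a cubic crystal becomes tetragonal, it can choose among three variants of martensite. Any two of them fit together in a fine laminate, called a twin. Different twins can in turn meet along macroscopic interfaces, near which their layers branch. Simon \cite{Simon} determined all macroscopic patterns that are compatible with the energy of such branching. The purpose of this paper is to give a simpler proof of that theorem.

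\subsection{Earlier mathematical work}

\subsubsection{Rigidity of twins and of branched structures}

We refer to Ball and James \cite{BJ} and to Bhattacharya \cite{Bh} for the variational theory of martensite. In its geometrically linear version, Dolzmann and M\"uller \cite{DM} showed that stress-free arrangements of the three variants are locally simple laminates. They did so by splitting the strain into six functions of one variable. Capella and Otto \cite{CO09,CO12} added interfacial energy and proved that this rigidity is stable below the energy of the branching construction of Kohn and M\"uller \cite{KM}.

Simon's theorem concerns the energy of branching itself. Its proof in \cite{Simon} has four parts. The limiting differential inclusion is deduced from the Capella--Otto theorem on small balls. If one of the six functions is not of vanishing mean oscillation ($VMO$), a measure-valued blow-up reduces the problem to two dimensions. If all of them are in $VMO$, a ten-step approximation argument involving polyhedral level sets shows that one variant is absent. Finally, the two-dimensional solutions are classified with the help of an inequality of Brunn--Minkowski type. We know of no other proof. All our comparisons refer to the arXiv version of \cite{Simon}.

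\subsubsection{Related problems}

The microscopic geometry of the same sequences is studied with H-measures in \cite{SimonH}. In their work on nucleation, Kn\"upfer, Kohn and Otto \cite{KKO} found a trilinear expression in the phase indicators that detects the presence of all three variants, and estimated it in Fourier space. R\"uland and Tribuzio \cite{RT} used this expression to obtain lower bounds for the energy under affine boundary conditions. The idea of looking at a triple product in Subsection \ref{sub:incl} comes from these two papers.

\subsection{The energy}

Let $B_\rho\subset\R^3$ be the open ball of radius $\rho$ around the origin. A displacement $u\in W^{1,2}(B_1;\R^3)$ has the strain $e(u):=\frac12(Du+Du^T)$. A partition is a map $\chi:B_1\to\{0,1\}^3$ with $\chi_1+\chi_2+\chi_3=1$. The martensite strains are
\[ e_1:=\operatorname{diag}(-2,1,1),\qquad e_2:=\operatorname{diag}(1,-2,1),\qquad e_3:=\operatorname{diag}(1,1,-2), \]
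and for $\eta>0$ the energy is
\[ E_\eta(u,\chi):=\eta^{-\frac23}\int_{B_1}\Big|e(u)-\sum_{i=1}^3\chi_ie_i\Big|^2\intd x+\eta^{\frac13}\sum_{i=1}^3|D\chi_i|(B_1). \]
The $e_i$ span a triangle in the plane $S$ of trace-free diagonal matrices. Its boundary is
\[ \K:=\bigcup_{i\ne j}\operatorname{conv}\{e_i,e_j\}. \]

\subsection{What this paper contributes}

The proof becomes shorter in three places.
\begin{enumerate}
\item We derive the inclusion $e(u)\in\K$ directly from an algebraic identity, Lemma \ref{lem:cubic}. This replaces the Capella--Otto theorem, whose quantitative estimates we neither use nor recover.
\item Proposition \ref{prop:key} applies at every point near which one of the six functions is not affine, however regular that function may be. It replaces the blow-up, and the $VMO$ case disappears altogether.
\item In two dimensions, we locate the interfaces by showing that a characteristic function is monotone. This replaces the Brunn--Minkowski argument.
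\end{enumerate}

Several ideas are taken from earlier work. The decomposition of the strain, and its use together with two-valuedness, go back to \cite{DM}. From \cite{Simon} we keep the observation that a jump makes one volume fraction two-valued on the plane of the jump, the differencing argument leading from there to planarity, the use of non-negativity to spread zeros, and the description of planar zero sets as products. We prove all of these in the form needed here. Apart from textbook facts on Sobolev functions and distributions, the only result we quote is Korn's inequality.

Section \ref{sec:main} contains the theorem and the definitions it refers to. Section \ref{sec:outline} reduces it to a few auxiliary statements, which are proved in Section \ref{sec:proofs}.

\section{The rigidity theorem}\label{sec:main}

Throughout the paper we fix $r:=\frac1{25}$.

\begin{thm}[Simon \cite{Simon}]\label{main}
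Let $(u_\eta,\chi_\eta)$ be displacements and partitions such that, along a sequence $\eta\to0$, we have $E_\eta(u_\eta,\chi_\eta)\le C_0<\infty$ and
\[ u_\eta\rightharpoonup u\text{ in }W^{1,2},\qquad \chi_\eta\overset{*}{\rightharpoonup}\theta\text{ in }L^\infty. \]
Then $e(u)=\sum_i\theta_ie_i$ and $e(u)\in\K$ almost everywhere in $B_1$.

Moreover, every $u\in W^{1,2}(B_1;\R^3)$ with $e(u)\in\K$ almost everywhere is a two-variant configuration, a planar second-order laminate or a planar checkerboard on $B_r$, or it is a planar triple intersection on $B_{2r}$, in the sense of Definitions \ref{def:two}--\ref{def:triple}.
\end{thm}

In particular, one of the four representation formulas always holds on $B_r$. Remark \ref{rem:radius} explains why the last alternative is stated on a larger ball.

\subsection{Notation}

The indices $i,j\in\{1,2,3\}$ are read cyclically. We denote the standard basis of $\R^3$ by $E_1,E_2,E_3$ and set $m_i:=E_{i-1}-E_{i+1}$. Any two of the $m_i$ are linearly independent. A strain $e(u)\in S$ is described by its volume fractions $\theta_i=\frac13(1-e(u)_{ii})$, and $e(u)\in\K$ is equivalent to
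\[ \theta\in\tK:=\{\vartheta\in[0,1]^3:\ \vartheta_1+\vartheta_2+\vartheta_3=1,\ \vartheta_1\vartheta_2\vartheta_3=0\}. \]

The indices $a,b,c\in\{0,1,2,3\}$ label the space diagonals
\[ d_0:=\tfrac{(1,1,1)}{\sqrt2},\qquad d_1:=\tfrac{(1,-1,-1)}{\sqrt2},\qquad d_2:=\tfrac{(-1,1,-1)}{\sqrt2},\qquad d_3:=\tfrac{(-1,-1,1)}{\sqrt2}. \]
They sum to zero and satisfy $|d_a|^2=\frac32$ and $d_a\cdot d_b=-\frac12$ for $a\neq b$. The symbol $\partial_a$ always means $d_a\cdot\nabla$, never a coordinate derivative. For $a\ne b$ the unit vector $\nu_{ab}:=\frac12(d_a-d_b)$ satisfies
\begin{equation}\label{incidence}
\nu_{ab}\cdot d_a=1,\qquad \nu_{ab}\cdot d_b=-1,\qquad \nu_{ab}\cdot d_c=0\quad\text{for }c\notin\{a,b\}.
\end{equation}
These vectors are the usual twin normals. We sort them into
\[ N_1:=\{\nu_{01},\nu_{23}\},\qquad N_2:=\{\nu_{02},\nu_{31}\},\qquad N_3:=\{\nu_{03},\nu_{12}\}, \]
so that $N_i\cup\{E_i\}$ is an orthonormal basis, and put $N:=N_1\cup N_2\cup N_3$. For $M\in S$ we have
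\begin{equation}\label{entries}
d_a\cdot Md_a=0\quad\text{for all }a,\qquad d_a\cdot Md_b=M_{ii}\quad\text{if }\nu_{ab}\in N_i.
\end{equation}
Each $N_j$ contains exactly one normal orthogonal to a given diagonal $d_c$. These three normals belong to the three pairs of indices different from $c$. We can therefore choose their signs so that the resulting vectors $n_j\in\pm N_j$ satisfy
\begin{equation}\label{nj}
n_j\cdot d_c=0,\qquad n_1+n_2+n_3=0.
\end{equation}
Finally, $H(t,\nu):=\{x\in B_1:x\cdot\nu=t\}$ for $|t|<1$. On such a disc, ``almost everywhere'' refers to the area measure $\Hd^2$.

\subsection{The four types of configurations}

The following definitions are those of \cite{Simon}, written in our notation. (In Definition \ref{def:lam} we have corrected a sign, so that the fractions add up to one.) All identities are meant almost everywhere in $B_\rho$.

\begin{Def}\label{def:two}
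A solution is a \emph{two-variant configuration} on $B_\rho$ if there are an index $i$, a number $\lambda$ and measurable functions $f_\nu$ with
\[ \theta_i=0,\qquad \theta_{i+1}=\sum_{\nu\in N_i}f_\nu(x\cdot\nu)+\lambda x_i+1,\qquad\theta_{i-1}=1-\theta_{i+1}. \]
\end{Def}

\begin{Def}\label{def:planar}
A solution is \emph{planar} on $B_\rho$ if there are a diagonal $d_c$, measurable functions $f_j$ and an affine map $g:\R^3\to\R^3$ with $\partial_cg=0$ such that, with $n_j$ as in \eqref{nj},
\[ \theta=g+\sum_{j=1}^3f_j(x\cdot n_j)\,m_j. \]
\end{Def}

\begin{Def}\label{def:lam}
A solution is a \emph{planar second-order laminate} on $B_\rho$ if there are $i$, $\nu\in N_i$, an affine function $\ell$ and a measurable set $A\subset\R$ with
\[ \theta_i=1-\ell(x\cdot\nu),\qquad\theta_{i+1}=(\ell\chi_A)(x\cdot\nu),\qquad\theta_{i-1}=(\ell\chi_{\R\setminus A})(x\cdot\nu). \]
\end{Def}

\begin{Def}\label{def:check}
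A planar solution is a \emph{planar checkerboard} on $B_\rho$ if there are $i$, $\lambda\in[0,1]$ and measurable sets $A,A'\subset\R$ with
\[ \theta_{i-1}=\lambda\chi_A(x\cdot n_{i+1}),\qquad\theta_{i+1}=(1-\lambda)\chi_{A'}(x\cdot n_{i-1}),\qquad\theta_i=1-\theta_{i-1}-\theta_{i+1}. \]
\end{Def}

\begin{Def}\label{def:triple}
A planar solution is a \emph{planar triple intersection} on $B_\rho$ if
\[ \theta_i=(\ell_{i+1}\chi_{\R\setminus K_{i+1}})(x\cdot n_{i+1})+(\ell_{i-1}\chi_{K_{i-1}})(x\cdot n_{i-1})\qquad\text{for }i=1,2,3. \]
Here $\ell_j(s)=\lambda s+\mu_j$ with $\mu_1+\mu_2+\mu_3=1$, and there is $x_0\in B_\rho$ such that either $K_j=(-\infty,x_0\cdot n_j]$ for all $j$, or $K_j=[x_0\cdot n_j,\infty)$ for all $j$.
\end{Def}

\begin{remark}\label{rem:radius}
The arXiv version of \cite{Simon} writes the same radius for all four alternatives, and for the ball containing $x_0$. This cannot be meant literally. Take the formula of Definition \ref{def:triple} with $\ell_j\equiv\frac13$ and $(x_0\cdot n_j)_j=(0,\frac9{10}\rho,-\frac9{10}\rho)$. It takes values in $\tK$, and it defines a strain because $e_{j-1}-e_{j+1}$ is a multiple of the symmetrized tensor product of the two normals in $N_j$. All three jump planes meet $B_\rho$, which excludes the first three types, but their common line does not. So $x_0$ must be allowed to lie in a larger ball, as it is in Theorem \ref{main}.
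\end{remark}

\section{Outline of the proof}\label{sec:outline}

We first assemble the theorem from the statements of this section.

\begin{proof}[Proof of Theorem \ref{main}]
The first part is Proposition \ref{prop:incl}. Now let $u$ be any solution of the inclusion. By Proposition \ref{prop:planarity}, either some $\theta_i$ vanishes on $B_r$, or $\theta$ is constant along a diagonal in $B_{8r}$. In the second case Proposition \ref{prop:planar} shows that, unless some $\theta_i$ vanishes on $B_r$ after all, $u$ is of one of the last three types. If some $\theta_i$ vanishes on $B_r$, then $u$ is a two-variant configuration by Corollary \ref{cor:two}.
\end{proof}

\subsection{Deriving the inclusion}\label{sub:incl}

\begin{prop}\label{prop:incl}
The weak limits in Theorem \ref{main} satisfy $e(u)=\sum_i\theta_ie_i$ and $\theta\in\tK$ almost everywhere.
\end{prop}

The product $\prod_i(\chi_{\eta,i}-\theta_i)$ converges weakly to $2\theta_1\theta_2\theta_3$, and it is essentially a multiple of $\det e(u_\eta-u)$. We show that this determinant tends weakly to zero by an argument in the spirit of compensated compactness \cite{Tartar}. It rests on the following identity.

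\begin{lemma}\label{lem:cubic}
For $G\in\R^{3\times3}$ let
\[ \Phi(G):=\sum_{a\ne b}(d_a\cdot Gd_b)^2\,(d_b\cdot Gd_a)-4\det G, \]
where the sum runs over ordered pairs. If $M:=\frac12(G+G^T)\in S$, then $\Phi(G)=8\det M$.
\end{lemma}

For $G=Dw$ and $v_a:=d_a\cdot w$ the summands read $(\partial_bv_a)^2\partial_av_b$. If $e(w)\in S$, then $\partial_av_a=0$ by \eqref{entries}, so each summand is a derivative in the direction $d_a$. The Jacobian is a divergence as well.

\subsection{Decomposing the volume fractions}

In the remaining statements, $u\in W^{1,2}(B_1;\R^3)$ is an arbitrary solution of $e(u)\in\K$ with volume fractions $\theta$. Versions of the next lemma appear in \cite{DM,CO12,Simon}.

\begin{lemma}\label{lem:dec}
There are $f_\nu\in L^\infty_{loc}(-1,1)$ for $\nu\in N$ and an affine map $g$ with
\begin{equation}\label{dec}
\theta(x)=g(x)+\sum_{i=1}^3\sum_{\nu\in N_i}f_\nu(x\cdot\nu)\,m_i\qquad\text{in }B_1.
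\end{equation}
\end{lemma}

Let $\nu=\nu_{ab}\in N_i$. By \eqref{incidence}, each of the other five normals is orthogonal to $d_a$ or to $d_b$. Mixed derivatives and mixed differences of \eqref{dec} therefore isolate $f_\nu$: we have
\begin{equation}\label{mixed}
\partial_a\partial_b\theta=-f_\nu''(x\cdot\nu)\,m_i
\end{equation}
in the sense of distributions and, with $s=x\cdot\nu$,
\begin{equation}\label{parallelogram}
\begin{split}
&\theta(x+hd_a-kd_b)-\theta(x+hd_a)-\theta(x-kd_b)+\theta(x)\\
&\qquad=\big(f_\nu(s+h+k)-f_\nu(s+h)-f_\nu(s+k)+f_\nu(s)\big)\,m_i
\end{split}
\end{equation}
as long as the four points lie in $B_1$.

\begin{cor}\label{cor:two}
If $\theta_i=0$ almost everywhere in $B_r$ for some $i$, then $u$ is a two-variant configuration on $B_r$.
\end{cor}

With suitable representatives, the inclusion holds on every disc $H(t,\nu)$ and not only on almost every one.

\begin{lemma}\label{lem:rep}
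The $f_\nu$ have locally bounded representatives with the following properties. Define $\theta$ at every point by \eqref{dec}, and let $\nu\in N_i$, $|t|<1$ and $H:=H(t,\nu)$.
\begin{enumerate}
\item[(i)] If $z_n\to0$ in $\R^3$ and $f_\nu(t+z_n\cdot\nu)\to f_\nu(t)+\delta$, then $\theta(\cdot+z_n)\to\theta+\delta m_i$ in $L^1_{loc}(H)$.
\item[(ii)] We have $\theta\in\tK$ almost everywhere on $H$.
\end{enumerate}
\end{lemma}

We use these representatives from now on. In particular, \eqref{parallelogram} holds pointwise.

\subsection{Planarity}

The next statement is the core of the classification.

\begin{prop}\label{prop:key}
Let $\nu\in N_i$ and $t\in\supp f_\nu''$. Then $\theta$ is almost everywhere equal to a constant on $\{x\in H(t,\nu):\theta_i(x)>0\}$.
\end{prop}

If $f_\nu$ is discontinuous at $t$, the size of the discontinuity determines this constant, as in \cite{Simon}. If $f_\nu$ is continuous at $t$, the constant is the pure phase $E_i$. Indeed, a mixture of variant $i$ with a second variant would persist under small translations. The third variant would then be absent at all corners of the parallelograms in \eqref{parallelogram}, and $f_\nu$ would be affine near $t$.

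One such disc near the origin is enough to reduce the dimension.

\begin{prop}\label{prop:planarity}
Either $\theta_i=0$ almost everywhere in $B_r$ for some $i$, or $\partial_c\theta=0$ in $B_{8r}$ for some $c$.
\end{prop}

\subsection{Classifying planar solutions}

\begin{prop}\label{prop:planar}
Assume that $\partial_c\theta=0$ in $B_{8r}$ for some $c$, and that no $\theta_i$ vanishes almost everywhere in $B_r$. Then $u$ is a planar checkerboard or a planar second-order laminate on $B_r$, or a planar triple intersection on $B_{2r}$.
\end{prop}

To prove this we write $\theta$ as a sum of three non-negative laminates, each of which divides an affine weight $\ell_j$ between two variants. If a weight vanishes, we obtain a checkerboard. Otherwise $\theta$ is encoded by three characteristic functions. We get a second-order laminate if only one of them is non-constant near the origin, and a triple intersection if at least two are.

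\section{Proofs}\label{sec:proofs}

\subsection{Deriving the inclusion}

\begin{proof}[Proof of Lemma \ref{lem:cubic}]
Write $Gx=Mx+\omega\times x$ with $\omega\in\R^3$. Expanding the determinant gives $\det G=\det M+\omega\cdot M\omega$. Let $\nu_{ab}\in N_i$. By \eqref{entries}, the numbers $d_a\cdot Gd_b$ and $d_b\cdot Gd_a$ are $M_{ii}\mp\omega\cdot(d_a\times d_b)$. The pairs $(a,b)$ and $(b,a)$ thus contribute
\[ 2M_{ii}\big(M_{ii}^2-(\omega\cdot(d_a\times d_b))^2\big) \]
to the sum. For the two normals in $N_i$ the vectors $d_a\times d_b$ are, up to sign, $E_{i+1}-E_{i-1}$ and $E_{i+1}+E_{i-1}$. The sum therefore equals
\[ \sum_{i=1}^34M_{ii}\big(M_{ii}^2-|\omega|^2+\omega_i^2\big)=12\det M+4\,\omega\cdot M\omega, \]
where we used $\operatorname{tr}M=0$ and its consequence $\sum_iM_{ii}^3=3\det M$. Subtracting $4\det G$ leaves $8\det M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:incl}]
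The error $R_\eta:=e(u_\eta)-\sum_i\chi_{\eta,i}e_i$ satisfies $\|R_\eta\|_{L^2}^2\le C_0\eta^{2/3}$. Hence $e(u)=\sum_i\theta_ie_i$. Clearly $\theta_i\ge0$ and $\sum_i\theta_i=1$, so it remains to show $\theta_1\theta_2\theta_3=0$.

\step{Step 1: Mollify on the scale $\eta^{1/3}$.}
Fix a ball $U\Subset B_1$, a function $\psi\in C_c^\infty(U)$ and $\delta>0$. Constants $C$ may depend on these and on $C_0$, but not on $\eta$. Let $\varphi_\eps$ be a standard mollifier supported in $B_\eps$, where $\eps:=\delta\eta^{1/3}$. For small $\eta$ we define on $U$, suppressing the index $\eta$,
\[ w:=\varphi_\eps*(u_\eta-u),\qquad\zeta:=\varphi_\eps*(\chi_\eta-\theta),\qquad R:=\varphi_\eps*R_\eta. \]
Since $\sum_i\zeta_i=0$, we have
\begin{equation}\label{ew}
e(w)-R=-3\operatorname{diag}(\zeta_1,\zeta_2,\zeta_3)\in S.
\end{equation}
Young's convolution inequality gives
\[ \|DR\|_{L^2(U)}\le C\eps^{-1}\eta^{1/3}\le C,\qquad\|R\|_{L^4(U)}\le C\eps^{-3/4}\eta^{1/3}\to0, \]
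and Rellich's theorem gives $w\to0$ in $L^4(U)$. By Korn's inequality
\[ \|Dw\|_{L^4(U)}\le C\big(\|e(w)\|_{L^4(U)}+\|w\|_{L^4(U)}\big), \]
which holds for all $w\in W^{1,4}(U;\R^3)$, see for instance \cite{GS}, the gradients $Dw$ are bounded in $L^4(U)$.

\step{Step 2: We have $\int\psi\,\zeta_1\zeta_2\zeta_3\intd x\to0$.}
Let $v_a:=d_a\cdot w$. Then $\partial_av_a=d_a\cdot Rd_a$ by \eqref{entries} and \eqref{ew}. Integrating by parts, we obtain
\begin{align*}
\int\psi\,(\partial_bv_a)^2\,\partial_av_b\intd x&=-\int v_b\Big(\partial_a\psi\,(\partial_bv_a)^2+2\psi\,\partial_bv_a\,\partial_b(d_a\cdot Rd_a)\Big)\intd x,\\
\int\psi\det Dw\intd x&=-\int w_1\,\nabla\psi\cdot(\nabla w_2\times\nabla w_3)\intd x.
\end{align*}
Consequently, with all norms taken on $U$,
\[ \Big|\int\psi\,\Phi(Dw)\intd x\Big|\le C\|w\|_{L^4}\|Dw\|_{L^4}\big(\|Dw\|_{L^2}+\|DR\|_{L^2}\big)\to0. \]
As $\Phi$ is a cubic form, $|\Phi(Dw)-\Phi(Dw-R)|\le C|R|(|Dw|^2+|R|^2)$, which tends to zero in $L^1(U)$. Finally, $\Phi(Dw-R)=-216\,\zeta_1\zeta_2\zeta_3$ by Lemma \ref{lem:cubic} and \eqref{ew}.

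\step{Step 3: Remove the mollification.}
We have $\varphi_\eps*\theta\to\theta$ in $L^1(U)$ and
\[ \sum_i\|\varphi_\eps*\chi_{\eta,i}-\chi_{\eta,i}\|_{L^1(U)}\le\eps\sum_i|D\chi_{\eta,i}|(B_1)\le C_0\delta. \]
Since $\chi_{\eta,i}\chi_{\eta,j}=0$ for $i\ne j$, we also have
\[ \prod_i(\chi_{\eta,i}-\theta_i)=\sum_i\chi_{\eta,i}\theta_{i+1}\theta_{i-1}-\theta_1\theta_2\theta_3\ \overset*\rightharpoonup\ 2\theta_1\theta_2\theta_3. \]
The factors $\zeta_i$ and $\chi_{\eta,i}-\theta_i$ are bounded by one in modulus. Step 2 therefore yields $2|\int\psi\,\theta_1\theta_2\theta_3\intd x|\le C_0\delta\|\psi\|_\infty$. As $\delta$, $\psi$ and $U$ were arbitrary, $\theta_1\theta_2\theta_3=0$.
\end{proof}

\subsection{Decomposing the volume fractions}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
Let $v_a:=d_a\cdot u$ and $\nu=\nu_{ab}\in N_i$. By \eqref{entries},
\[ \partial_av_a=\partial_bv_b=0,\qquad\partial_av_b+\partial_bv_a=2(1-3\theta_i). \]
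Hence $\partial_a\partial_b\theta_i=0$. Since $\sum_j\theta_j=1$, it follows that $\partial_a\partial_b\theta$ is a scalar distribution times $m_i$. For $c\notin\{a,b\}$, the three pairs in $\{a,b,c\}$ correspond to one normal from each $N_j$, so $\partial_a\partial_b\partial_c$ annihilates every component of $\theta$. The two such $d_c$ span $\nu^\perp$, and $B_1$ is convex. Thus $\partial_a\partial_b\theta$ depends only on $x\cdot\nu$, and \eqref{mixed} holds for some distribution $f_\nu$ on $(-1,1)$.

Define $g$ by \eqref{dec}. Then $\partial_a\partial_bg=0$ for $a\ne b$ by \eqref{incidence}, and also for $a=b$ because $\sum_b\partial_b=0$. So $g$ is affine.

Now \eqref{parallelogram} holds in the sense of distributions. On any interval $J\Subset(-1,1)$ it shows that $f_\nu(\cdot+h+k)-f_\nu(\cdot+h)-f_\nu(\cdot+k)+f_\nu$ is a function bounded by $2$ for all small $h,k$. Averaging against $\varphi(h)\varphi(k)$, with $\varphi$ an even mollifier of small support, we find that $\varphi*\varphi*f_\nu-2\varphi*f_\nu+f_\nu$ is bounded on $J$. The first two terms are smooth, so $f_\nu\in L^\infty_{loc}$.
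\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
By the $i$-th component of \eqref{mixed}, the four functions $f_\nu$ with $\nu\notin N_i$ are affine on $(-r,r)$. Hence $\theta_{i+1}+\sum_{\nu\in N_i}f_\nu(x\cdot\nu)$ is affine on $B_r$. Since $N_i\cup\{E_i\}$ is a basis, all of this affine function except a term $\lambda x_i+1$ can be absorbed into the two functions of one variable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
Property (i) holds for any locally bounded representatives. Indeed, for $\nu'\in N\setminus\{\nu\}$ the affine function $x\mapsto x\cdot\nu'$ is not constant on $H$. Continuity of translations in $L^1_{loc}(-1,1)$ therefore gives $f_{\nu'}((x+z_n)\cdot\nu')\to f_{\nu'}(x\cdot\nu')$ in $L^1_{loc}(H)$.

By Fubini's theorem, (ii) holds for all $t$ in a set $T_\nu$ of full measure. For $t\notin T_\nu$ we redefine $f_\nu(t):=\limsup_{T_\nu\ni s\to t}f_\nu(s)$. Then (ii) holds at $t$ as well, by (i) and because $\tK$ is closed. This modification preserves local boundedness. It changes $\theta$ only on a null set of each disc with a different normal, so it can be carried out for the six normals in turn.
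\end{proof}

\subsection{Planarity}

\begin{proof}[Proof of Proposition \ref{prop:key}]
After a cyclic relabeling we have $i=1$. Write $\nu=\nu_{ab}$ and $H:=H(t,\nu)$.

\step{Case 1: The function $f_\nu$ is discontinuous at $t$.}
There are $t_n\to t$ and $\delta\ne0$ with $f_\nu(t_n)\to f_\nu(t)+\delta$. By Lemma \ref{lem:rep}, both $\theta$ and $\theta+\delta m_1$ lie in $\tK$ almost everywhere on $H$. The only points of $\tK$ with a given first component $\gamma>0$ are $(\gamma,1-\gamma,0)$ and $(\gamma,0,1-\gamma)$, and $m_1=(0,-1,1)$. So almost everywhere on $H\cap\{\theta_1>0\}$ we have $\theta=(1-\delta,\delta,0)$ if $\delta>0$, and $\theta=(1+\delta,0,-\delta)$ if $\delta<0$.

\step{Case 2: The function $f_\nu$ is continuous at $t$.}
Suppose that $\theta_1\theta_2>0$ on a compact set $Q\subset H$ of positive area. By Lemma \ref{lem:rep}(i), $\theta(\cdot+z)\to\theta$ in measure on $Q$ as $z\to0$. For all small $z\in\R^3$ we thus have $(\theta_1\theta_2)(\cdot+z)>0$ on more than three quarters of $Q$. Lemma \ref{lem:rep}(ii), applied on the disc containing $Q+z$, gives
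\[ \Hd^2\big(\{x\in Q:\theta_3(x+z)\ne0\}\big)<\tfrac14\Hd^2(Q). \]
Given small $\tau,h,k$, we can therefore find $x\in Q+\tau\nu$ such that $\theta_3$ vanishes at all four points $x$, $x+hd_a$, $x-kd_b$ and $x+hd_a-kd_b$. The third component of \eqref{parallelogram} yields
\[ f_\nu(t+\tau+h+k)-f_\nu(t+\tau+h)-f_\nu(t+\tau+k)+f_\nu(t+\tau)=0. \]
Dividing by $hk$ and letting $h,k\to0$, we get $f_\nu''=0$ near $t$ in the sense of distributions. This contradicts $t\in\supp f_\nu''$. Hence $\theta_1\theta_2=0$ almost everywhere on $H$, and likewise $\theta_1\theta_3=0$. In other words, $\theta=E_1$ almost everywhere on $H\cap\{\theta_1>0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:planarity}]
If all $f_\nu''$ vanish on $(-r,r)$, then the $\theta_i$ are affine on $B_r$. Their product is zero, so one of them vanishes identically. We may thus assume that there are $\nu\in N$ and $t\in(-r,r)\cap\supp f_\nu''$.

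Every permutation of the four diagonals is induced by a signed permutation matrix $P$. Replacing $u$ by $P^Tu(P\,\cdot)$ preserves the inclusion and permutes the $\theta_i$, so it does not affect the claim. We may therefore take $\nu=\nu_{01}\in N_1$. We abbreviate $f_{ab}:=f_{\nu_{ab}}$ and $H:=H(t,\nu)$.

\step{Step 1: On $H$, the function $\theta_1$ depends on one variable.}
For $|\alpha|,|\beta|<12r$ let $X(\alpha,\beta):=t\nu+\alpha d_2+\beta d_3$. We have
\begin{equation}\label{X}
\alpha^2+\beta^2\le|X(\alpha,\beta)|^2\le t^2+2(\alpha^2+\beta^2)<(25r)^2=1,
\end{equation}
so $X$ takes values in $H$. Each normal in $N_2\cup N_3$ is orthogonal to $d_2$ or $d_3$. Thus \eqref{dec} gives $\theta_1\circ X=F_1(\alpha)+F_2(\beta)$. By Proposition \ref{prop:key} this sum has at most two essential values. If neither summand were constant almost everywhere, it would have at least three. Exchanging $d_2$ and $d_3$ if necessary, we obtain $\theta_1\circ X=F(\alpha)$ almost everywhere. Let
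\[ A:=\{\alpha\in(-4r,4r):F(\alpha)>0\}. \]

\step{Step 2: If $|A|=0$, then $\theta_1=0$ in $B_r$.}
By \eqref{X}, $\theta_1=0$ almost everywhere on $H\cap B_{4r}$. For $x\in B_r$ put $h:=t-x\cdot\nu$, so that $|h|<2r$. The points $x+hd_0$ and $x-hd_1$ are the projections of $x$ onto $H$ along $d_0$ and $d_1$, and they lie in $B_{4r}$. The point $x+hd_0-hd_1=x+2h\nu$ is the mirror image of $x$ in $H$. The first component of \eqref{parallelogram} gives
\[ \theta_1(x)+\theta_1(x+2h\nu)=\theta_1(x+hd_0)+\theta_1(x-hd_1)=0 \]
for almost all $x\in B_r$. Both terms on the left are non-negative almost everywhere, so both vanish.

\step{Step 3: If $|A|>0$, then $\partial_3\theta=0$ in $B_{8r}$.}
By \eqref{dec} and \eqref{incidence},
\begin{equation}\label{d3}
\partial_3\theta=\partial_3g-f_{23}'(x\cdot\nu_{23})\,m_1+f_{31}'(x\cdot\nu_{31})\,m_2-f_{03}'(x\cdot\nu_{03})\,m_3.
\end{equation}
By Proposition \ref{prop:key}, $\theta\circ X$ is constant almost everywhere on $A\times(-12r,12r)$. After we discard a null set from $A$, the map $\beta\mapsto\theta(X(\alpha,\beta))$ is constant almost everywhere for each $\alpha\in A$. Inserting \eqref{dec} and differentiating in $\beta$, we get
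\begin{equation}\label{line}
0=\partial_3g-f_{23}'(\alpha-\beta)\,m_1+f_{31}'(\tfrac t2+\beta)\,m_2-f_{03}'(\tfrac t2-\beta)\,m_3
\end{equation}
for each $\alpha\in A$, as distributions in $\beta\in(-12r,12r)$.

Only one term of \eqref{line} involves $\alpha$, so $f_{23}'(\alpha-\cdot)$ is the same for all $\alpha\in A$. Difference quotients at a non-isolated point $\alpha_0$ of $A$ give $f_{23}''(\alpha_0-\cdot)=0$. Hence $f_{23}'$ is constant on $(\alpha_0-12r,\alpha_0+12r)$. Since $m_2$ and $m_3$ are linearly independent, \eqref{line} with $\alpha=\alpha_0$ then shows that $f_{31}'$ and $f_{03}'$ are constant on $(\frac t2-12r,\frac t2+12r)$. Both intervals contain $(-8r,8r)$. In $B_{8r}$, the right-hand side of \eqref{d3} is thus the same constant as the right-hand side of \eqref{line}, namely zero.
\end{proof}

\subsection{Classifying planar solutions}

\begin{proof}[Proof of Proposition \ref{prop:planar}]
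In this proof all statements about functions and sets are understood up to null sets. Let $n_j$ be as in \eqref{nj}, and set $s_j:=x\cdot n_j$ and $I:=(-4r,4r)$.

\step{Step 1: Write $\theta$ as a sum of three non-negative laminates.}
By \eqref{mixed}, the three functions $f_\nu$ with $\nu\cdot d_c\ne0$ are affine on $(-8r,8r)$. Absorbing them into $g$, we see that $u$ is planar on $B_{8r}$. We may thus work in the plane $d_c^\perp$. There any two of the $s_j$ are linear coordinates, and
\begin{equation}\label{norm}
s_1+s_2+s_3=0,\qquad|x|^2=\tfrac23(s_1^2+s_2^2+s_3^2).
\end{equation}
In particular, each rhombus $\{s_{i+1}\in I,\ s_{i-1}\in I\}$ lies in $B_{8r}$. Splitting the component $g_i$ in Definition \ref{def:planar} into affine functions of $s_{i+1}$ and of $s_{i-1}$, we obtain
\begin{equation}\label{pq}
\theta_i=p_{i+1}(s_{i+1})+q_{i-1}(s_{i-1})\qquad\text{for }i=1,2,3,
\end{equation}
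where $p_j-f_j$ and $q_j+f_j$ are affine. So $\ell_j:=p_j+q_j$ is affine.

Since $\theta_i\ge0$ on the rhombus, the essential infima of $p_{i+1}$ and $q_{i-1}$ over $I$ have a non-negative sum. After moving a constant from one summand of \eqref{pq} to the other, we have
\[ p_j\ge0,\quad q_j\ge0\qquad\text{on }I\text{ for }j=1,2,3. \]
Summing \eqref{pq} gives $\sum_j\ell_j(s_j)=1$ whenever $\sum_js_j=0$. Hence $\ell_j(s)=\lambda s+\mu_j$ with a common slope $\lambda$ and $\sum_j\mu_j=1$. Being non-negative on the open interval $I$, each $\ell_j$ is either identically zero or positive throughout $I$.

\step{Step 2: If some $\ell_i$ is zero, then $u$ is a checkerboard.}
In this case $p_i=q_i=0$ on $I$. On the rhombus $\{|s_{i+1}|<r,\ |s_{i-1}|<r\}$ we thus have $\theta_{i-1}=q_{i+1}(s_{i+1})$ and $\theta_{i+1}=p_{i-1}(s_{i-1})$. The sets
\[ A:=\{q_{i+1}>0\}\cap(-r,r),\qquad A':=\{p_{i-1}>0\}\cap(-r,r) \]
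have positive measure, as no volume fraction vanishes on $B_r$. For $(s_{i+1},s_{i-1})\in A\times A'$ the inclusion forces $\theta_i=0$, that is, $q_{i+1}(s_{i+1})+p_{i-1}(s_{i-1})=1$. So $q_{i+1}$ is constant on $A$, $p_{i-1}$ is constant on $A'$, and the two constants add up to one. This is Definition \ref{def:check}.

\step{Step 3: Otherwise, describe $\theta$ by three characteristic functions.}
From now on all $\ell_j$ are positive on $I$. Let $\sigma_j:I\to\{0,1\}$ be the characteristic function of $\{p_j=0\}$. We claim that on the hexagon $\{s_1,s_2,s_3\in I\}$
\begin{equation}\label{pattern}
\theta_i=0\quad\Longleftrightarrow\quad\sigma_{i+1}(s_{i+1})=1\ \text{ and }\ \sigma_{i-1}(s_{i-1})=0.
\end{equation}
If $\theta_i=0$, then $p_{i+1}=q_{i-1}=0$ and hence $p_{i-1}=\ell_{i-1}>0$. This proves one implication. The other follows because, at each point, the left-hand side holds for at least one $i$ and the right-hand side for at most one. In particular,
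\begin{equation}\label{sum}
\sigma_1(s_1)+\sigma_2(s_2)+\sigma_3(s_3)\in\{1,2\}\qquad\text{on the hexagon.}
\end{equation}

Furthermore, if $\sigma_{j-1}=1$ on a subset of $(-2r,2r)$ of positive measure, then
\begin{equation}\label{recover}
p_j=(1-\sigma_j)\ell_j,\qquad q_j=\sigma_j\ell_j\qquad\text{on }(-2r,2r).
\end{equation}
Where $\sigma_j=1$ this holds by definition. Where $\sigma_j(s_j)=0$, we take $s_{j-1}$ in that subset. Then \eqref{pattern} gives $\theta_{j+1}=0$, and so $q_j(s_j)=0$.

If all three $\sigma_j$ were constant on $(-r,r)$, then some $\theta_i$ would vanish on $B_r$ by \eqref{pattern}. Up to a cyclic relabeling, only the two cases of Steps 4 and 5 remain.

\step{Step 4: If only $\sigma_1$ is non-constant on $(-r,r)$, then $u$ is a second-order laminate.}
By \eqref{sum}, the constant values of $\sigma_2$ and $\sigma_3$ on $(-r,r)$ add up to one. The choice $(\sigma_2,\sigma_3)=(1,0)$ would give $\theta_1=0$ on $B_r$, so $(\sigma_2,\sigma_3)=(0,1)$. Thus $p_3=0$ on $(-r,r)$, and \eqref{recover} applies to $j=1$ and $j=2$. In particular, $q_2=0$ on $(-r,r)$. On $B_r$, formula \eqref{pq} becomes
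\[ \theta_2=(\sigma_1\ell_1)(s_1),\qquad\theta_3=\big((1-\sigma_1)\ell_1\big)(s_1), \]
and therefore $\theta_1=1-\ell_1(s_1)$. This is Definition \ref{def:lam}.

\step{Step 5: If $\sigma_1$ and $\sigma_2$ are non-constant on $(-r,r)$, then $u$ is a triple intersection.}
Choose $t_1\in(-r,r)\cap\supp\sigma_1'$. In every neighborhood of $t_1$, the function $\sigma_1$ takes both of its values on sets of positive measure. Let $J:=(-3r,3r)$. By \eqref{sum}, for almost every $\tau\in(-r,r)$ the function $s\mapsto\sigma_2(s)+\sigma_3(-\tau-s)$ is at most $1$ on $J$ if $\sigma_1(\tau)=1$, and at least $1$ on $J$ if $\sigma_1(\tau)=0$. We let $\tau\to t_1$ through each of these two sets. Continuity of translations in $L^1$ gives
\begin{equation}\label{mirror}
\sigma_3(-t_1-s)=1-\sigma_2(s)\qquad\text{for }s\in J.
\end{equation}
Inserting this into \eqref{sum} at the point $(t_1+h,\ s,\ -t_1-s-h)$, we find
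\begin{equation}\label{monotone}
\sigma_2(s+h)-\sigma_2(s)\in\{\sigma_1(t_1+h)-1,\ \sigma_1(t_1+h)\}\qquad\text{for }h,\,s,\,s+h\in J.
\end{equation}
So for almost every $h$ the function $\sigma_2(\cdot+h)-\sigma_2$ does not change sign. Choose $h_n\searrow0$ for which this sign is always the same. Dividing by $h_n$ and passing to the limit shows that the distribution $\sigma_2'$ has a sign on $J$. Thus $\sigma_2$ is monotone on $J$, with a single jump at some $t_2\in(-r,r)$. Put $t_3:=-t_1-t_2\in(-2r,2r)$.

Suppose that $\sigma_2=\chi_{[t_2,\infty)}$ on $J$. Then \eqref{mirror} gives $\sigma_3=\chi_{[t_3,\infty)}$ on $(-2r,2r)$. For $h\in J\setminus\{0\}$ and $s$ close to $t_2-\frac h2$, both $s$ and $s+h$ lie in $J$, and the left-hand side of \eqref{monotone} equals $\operatorname{sgn}h$. Hence $\sigma_1=\chi_{[t_1,\infty)}$ on $t_1+J\supset(-2r,2r)$. If instead $\sigma_2=\chi_{(-\infty,t_2]}$ on $J$, the same argument gives $\sigma_j=\chi_{(-\infty,t_j]}$ on $(-2r,2r)$ for all $j$.

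In either case \eqref{recover} applies to every $j$, and \eqref{pq} turns into the formula of Definition \ref{def:triple} on $B_{2r}$. The point $x_0\in d_c^\perp$ with $x_0\cdot n_j=t_j$ satisfies $|x_0|^2<\frac23(r^2+r^2+4r^2)=(2r)^2$ by \eqref{norm}, as required.
\end{proof}

\end{document}
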